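\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Mn}{\mathcal{M}_n(\mathbb{C})}
\newcommand{\D}{\mathscr{D}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\BMOW}{\mathrm{BMO}_W^p}
\newcommand{\Wp}{W^{\frac{1}{p}}}
\newcommand{\Wm}{W^{-\frac{1}{p}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[Matrix weighted commutators]{A short proof of the matrix weighted commutator theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<\infty$, let $W$ be a matrix A${}_p$ weight, and let $T$ be a Riesz transform. Isralowitz, Kwon, and Pott proved that the commutator $[T,B]$ with a matrix symbol $B$ is bounded on $L^p(W)$ exactly when $B$ belongs to a matrix weighted BMO space. We will give a short proof of this theorem from classical scalar facts. One elementary iteration lemma, used twice, yields first the John-Nirenberg theorem for this BMO space and then the commutator bound. The proof needs no Haar expansions, convex body domination, or auxiliary block weights, and it assumes no matrix weighted norm inequality.
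\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Coifman, Rochberg, and Weiss \cite{CRW} characterized BMO by the $L^p$ boundedness of commutators with the Riesz transforms, and Bloom \cite{Bl} obtained a weighted version for the Hilbert transform. We are concerned with the case in which both the weight and the symbol are matrices.

Let $1<p<\infty$ and let $W:\Rd\to\Mn$ be measurable and positive definite a.e. The space $L^p(W)$ consists of the $\Cn$ valued functions with $\|\vec f\|_{L^p(W)}:=\|\Wp\vec f\|_{L^p}<\infty$. One calls $W$ a matrix A${}_p$ weight if
\begin{equation}\label{Ap}
\|W\|_{\mathrm{A}_p}:=\sup_I\frac1{|I|}\int_I\left(\frac1{|I|}\int_I\|\Wp(x)\Wm(y)\|^{p'}\,dy\right)^{\frac p{p'}}dx<\infty,
\end{equation}
where $I$ ranges over all cubes. This forces $W$ and $W^{1-p'}$ to be locally integrable. By the work of Nazarov and Treil, Volberg, and Goldberg \cite{NT,V,G}, the Riesz transforms, acting componentwise, are bounded on $L^p(W)$ for such weights.

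Isralowitz, Kwon, and Pott \cite{IKP} determined the matrix functions $B$ for which the commutator of $B$ with a Riesz transform is bounded on $L^p(W)$. The known proofs of their theorem rest on a good deal of matrix weighted theory. Our aim is to show that none of it is needed beyond the definition of a reducing operator.

\subsection{Reducing operators}
Cubes will be half-open with sides parallel to the axes, and $cI$ is the concentric dilate of $I$. We write $m_IF$ for the average of $F$ over $I$. If $F$ is scalar, vector, or matrix valued, and $|F|$ is its pointwise Euclidean or operator norm, then we set
\[
\|F\|_{q,I}=\big(m_I|F|^q\big)^{\frac1q}.
\]
Unless stated otherwise, implicit constants depend only on $d,n,p$, and $\|W\|_{\mathrm A_p}$.

By John's ellipsoid theorem (see \cite{G}), there are positive definite matrices $V_I$ and $V_I'$, the reducing operators, with $|V_I\vec e|\approx\|\Wp\vec e\|_{p,I}$ and $|V_I'\vec e|\approx\|\Wm\vec e\|_{p',I}$ for all $\vec e\in\Cn$. Working column by column, we get for any constant matrix $A$ that
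\begin{equation}\label{Red}
\|V_IA\|\approx\|\Wp A\|_{p,I},\qquad \|V_I'A\|\approx\|\Wm A\|_{p',I}.
\end{equation}
By \eqref{Red} and taking adjoints, the double average in \eqref{Ap} is comparable to $\|V_IV_I'\|^p$. On the other hand, H\"older's inequality gives $|\ip{\vec e}{\vec v}|\lesssim|V_I\vec e||V_I'\vec v|$, which says that $\|(V_IV_I')^{-1}\|\lesssim1$. Thus for a matrix A${}_p$ weight, both $V_IV_I'$ and its inverse are uniformly bounded, and so
\begin{equation}\label{Swap}
\|V_I'A\|\approx\|V_I^{-1}A\|,\qquad \|(V_I')^{-1}A\|\approx\|V_IA\|.
\end{equation}
Taking adjoints, the same holds with the reducing operators to the right of $A$. Finally, replacing $(W,p)$ by $(W^{1-p'},p')$ interchanges $\Wp$ with $\Wm$ and $V_I$ with $V_I'$. In particular, $W^{1-p'}$ is a matrix A${}_{p'}$ weight.

\subsection{Notation and main results}
For a locally integrable $B:\Rd\to\Mn$, let
\begin{align*}
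\alpha_q(B)&=\sup_I\big\|\Wp(B-m_IB)V_I^{-1}\big\|_{q,I},\\
\beta_q(B)&=\sup_I\big\|\Wm(B^*-m_IB^*)(V_I')^{-1}\big\|_{q,I}.
\end{align*}
The space $\BMOW$ of \cite{IKP} is defined by the condition $\alpha_p(B)<\infty$ when $p\ge2$ and by $\beta_{p'}(B)<\infty$ when $p\le2$. It will be convenient to work with the quantity
\[
\|B\|_{W,p}=\sup_I\big\|V_I(B-m_IB)V_I^{-1}\big\|_{1,I}.
\]

If $T$ is a Riesz transform and $\vec f$ is bounded with compact support, then $[T,B]\vec f=T(B\vec f)-BT\vec f$ is defined a.e., since $B\vec f\in L^1$. Such $\vec f$ are dense in $L^p(W)$, and boundedness of $[T,B]$ refers as usual to this class. The theorem to be proved is the following (\cite[Theorem 1.1]{IKP}).

\begin{theorem}\label{Main}
Suppose that $1<p<\infty$, that $W$ is a matrix A${}_p$ weight, and that $B:\Rd\to\Mn$ is locally integrable. Let $T$ be any one of the Riesz transforms. Then $[T,B]$ is bounded on $L^p(W)$ if and only if $B\in\BMOW$. Moreover,
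\[
\|[T,B]\|_{L^p(W)\to L^p(W)}\approx\|B\|_{W,p}.
\]
\end{theorem}

Along the way we will prove the following John-Nirenberg theorem (compare \cite{I1,IPT}). It shows in particular that, for every $p$, we have $B\in\BMOW$ if and only if $\|B\|_{W,p}<\infty$.

\begin{theorem}\label{JN}
If $1<p<\infty$ and $W$ is a matrix A${}_p$ weight, then there exists $\epsilon>0$ such that every locally integrable $B$ satisfies
\[
\|B\|_{W,p}\approx\alpha_p(B)\approx\alpha_{p+\epsilon}(B)\approx\beta_{p'}(B)\approx\beta_{p'+\epsilon}(B).
\]
\end{theorem}

Let $M_sF(x)=\sup_{I\ni x}\|F\|_{s,I}$ and $M=M_1$. Apart from the Calder\'on-Zygmund decomposition, we will quote only the following classical facts (see \cite{St}).
\begin{itemize}
\item[(a)] $M$ and the Riesz transforms are of weak type $(1,1)$, and $M_s$ is bounded on $L^t$ when $1\le s<t<\infty$.
\item[(b)] A scalar A${}_p$ weight $w$ satisfies $\|w\|_{1+\delta,I}\le C\,m_Iw$ for all cubes $I$, where $\delta>0$ and $C$ depend only on $d$, $p$, and an upper bound for the A${}_p$ characteristic of $w$.
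\end{itemize}

\subsection{Earlier proofs}
The proof in \cite{IKP} passes from $T$ to Haar shifts, and then to paraproducts and Haar multipliers. These are handled by the matrix weighted Littlewood-Paley theory of \cite{NT,V} and a Carleson embedding theorem.

The simplest earlier proof that we know is due to Isralowitz, Pott, and Treil \cite{IPT}. Its upper bound has three ingredients. The first is a $2n\times2n$ block weight built from $W$ and $B$. The second is the boundedness of $T$ with matrix A${}_p$ weights, whose short proof goes through convex body domination \cite{NPTV,CIM}. The third is the equivalence $\alpha_p(B)\approx\beta_{p'}(B)$, which is needed because the A${}_p$ condition for the block weight involves both quantities, while the hypothesis supplies only one. This equivalence was obtained in \cite{I1} by way of paraproducts. It occupies the last section of \cite{IPT}, where the dyadic methods of \cite{IKP,I1} are combined with an extrapolation of inverse H\"older inequalities. The recent paper of Li, Liang, Shen, and Wick \cite{LLSW} relies on the same three ingredients.

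Here the first two ingredients are dropped, and the third is proved in a few lines. The idea is that a constant matrix commutes with $T$ and with averages. At each stopping cube we may therefore pass to the coordinates given by its reducing operator and carry out one step of an unweighted argument. The same lemma sums these steps in both theorems. We do not track the dependence on $\|W\|_{\mathrm A_p}$.

Both theorems are known, and so are the individual devices that we combine. Lemma \ref{Iter} is the iteration and duality argument behind sparse bounds \cite{CMP,Le}, stated for a family of functions in the spirit of \cite{LLO}. Lemma \ref{Step} is the stopping step of Lerner and Ombrosi \cite{LO}, which we reprove. Applying it to $\vec f$ and $(B-m_{3I}B)\vec f$ at once follows \cite{LOR1}, and is related to the block construction in \cite{IPT}. Coordinates adapted to the weight appear in the good-$\lambda$ argument of \cite{G} and in the square function estimates of \cite{HPV,Tr,I2}. A sparse proof of the scalar weighted John-Nirenberg inequality is given in \cite{DHLWY}. For necessity we use the median method of \cite{LOR2,H}, applied to the entries of $V_IBV_I^{-1}$ as in \cite{LLSW}. Since the Riesz kernels are real, ordinary medians can replace the complex medians used there.

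\subsection{Outline of paper}
Section \ref{SecJN} contains the iteration lemma and the proof of Theorem \ref{JN}. In Section \ref{SecMain} we will prove Theorem \ref{Main}. The last section records what else the same argument gives.

\section{Proof of Theorem \ref{JN}}\label{SecJN}

\subsection{A preliminary lemma}
We will need the following standard consequence of (b) (see \cite{G}). It fixes the value of $\epsilon$ for the rest of the paper.

\begin{lemma}\label{RHLem}
There exists $\epsilon>0$, depending only on $d,n,p$, and $\|W\|_{\mathrm A_p}$, such that for all cubes $I$,
\begin{equation}\label{RH}
\|\Wp V_I^{-1}\|_{p+2\epsilon,I}\lesssim1,\qquad \|V_I\Wm\|_{p'+2\epsilon,I}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
For $\vec e\ne0$ let $w=|\Wp\vec e|^p$. Then $w(x)^{\frac1p}w(y)^{-\frac1p}\le\|\Wp(x)\Wm(y)\|$, so $w$ is a scalar A${}_p$ weight with characteristic at most $\|W\|_{\mathrm A_p}$. By (b), if $\epsilon$ is small then $\|\Wp\vec e\|_{p+2\epsilon,I}\lesssim|V_I\vec e|$ for all $\vec e$. Letting $\vec e$ run through the columns of $V_I^{-1}$ gives the first inequality. The second is the first for $(W^{1-p'},p')$, by \eqref{Swap} and taking adjoints.
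\end{proof}

\subsection{Stopping time}
Let $\D(I)$ be the collection of dyadic subcubes of a cube $I$, including $I$ itself. A family $\J\subset\D(I)$ will be called \emph{thin in $I$} if its cubes are pairwise disjoint and $\sum_{J\in\J}|J|\le\frac12|I|$.

We will use the Calder\'on-Zygmund decomposition in the following form. If $\varphi\ge0$, $a>0$, and $m_I\varphi\le a$, then the maximal $J\in\D(I)$ with $m_J\varphi>2a$ form a family $\J$ that is thin in $I$, and
\begin{equation}\label{CZ}
m_J\varphi\le2^{d+1}a\ \text{ for }J\in\J,\qquad \varphi\le2a\ \text{ a.e. on }I\setminus\textstyle\bigcup\J.
\end{equation}

\begin{lemma}\label{Iter}
Let $1<t<q<\infty$, let $I_0$ be a cube, and let $0\le\Phi\in L^t(I_0)$. For each $I\in\D(I_0)$, let $u_I$ be a measurable vector or matrix valued function that vanishes off $I$. Suppose that for each such $I$ there is a family $\J(I)$, thin in $I$, with
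\[
\Big\|u_I-\sum_{J\in\J(I)}u_J\Big\|_{q,I}\le\inf_I\Phi.
\]
Then $\|u_{I_0}\|_{L^t}\le C(d,q,t)\|\Phi\|_{L^t(I_0)}$.
\end{lemma}

\begin{proof}
Let $\J^0=\{I_0\}$, $\J^{k+1}=\bigcup_{I\in\J^k}\J(I)$, and $\mathscr S=\bigcup_{k\ge0}\J^k$. If $\Delta_I=u_I-\sum_{J\in\J(I)}u_J$, then for every $k$
\[
u_{I_0}=\sum_{j<k}\sum_{I\in\J^j}\Delta_I+\sum_{I\in\J^k}u_I.
\]
The last sum vanishes outside a set of measure at most $2^{-k}|I_0|$, so $|u_{I_0}|\le\sum_{I\in\mathscr S}|\Delta_I|$ a.e. The sets $E_I=I\setminus\bigcup\J(I)$ for $I\in\mathscr S$ are pairwise disjoint and satisfy $|I|\le2|E_I|$. Thus for $0\le g\in L^{t'}$, H\"older's inequality gives
\begin{align*}
\int|u_{I_0}|\,g&\le\sum_{I\in\mathscr S}|I|\,\|\Delta_I\|_{q,I}\|g\|_{q',I}\\
&\le2\sum_{I\in\mathscr S}\int_{E_I}\Phi\,M_{q'}g\le2\|\Phi\|_{L^t(I_0)}\|M_{q'}g\|_{L^{t'}}.
\end{align*}
Since $q'<t'$, the lemma follows from (a) and duality.
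\end{proof}

\subsection{Proof}\label{SubJN}
We can now prove the John-Nirenberg theorem.

\begin{proof}[Proof of Theorem \ref{JN}]
Write
\[
V_I(B-m_IB)V_I^{-1}=(V_I\Wm)\,\Wp(B-m_IB)V_I^{-1}.
\]
H\"older's inequality and \eqref{RH} then give $\|B\|_{W,p}\lesssim\alpha_p(B)\le\alpha_{p+\epsilon}(B)$.

Next we show that $\alpha_{p+\epsilon}(B)\lesssim\|B\|_{W,p}$. By homogeneity we may assume that $\|B\|_{W,p}\le1$. Fix a cube $I_0$ and for $I\in\D(I_0)$ let
\[
u_I=\chi_I\Wp(B-m_IB)V_{I_0}^{-1}.
\]
Given $I$, put $b=V_I(B-m_IB)V_I^{-1}$, and let $\J(I)$ be the family in \eqref{CZ} for $\varphi=\|b\|$ and $a=1$. The matrix function
\[
G=\chi_Ib-\sum_{J\in\J(I)}\chi_J(b-m_Jb)
\]
equals $m_Jb$ on each $J\in\J(I)$ and equals $b$ on the rest of $I$, so $\|G\|\le2^{d+1}$ a.e. Since $b-m_Jb=V_I(B-m_JB)V_I^{-1}$, we have
\[
u_I-\sum_{J\in\J(I)}u_J=(\Wp V_I^{-1})\,G\,(V_IV_{I_0}^{-1}).
\]
Let $F=\chi_{I_0}\Wp V_{I_0}^{-1}$. By \eqref{RH} and \eqref{Red},
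\[
\Big\|u_I-\sum_{J\in\J(I)}u_J\Big\|_{p+2\epsilon,I}\lesssim\|V_IV_{I_0}^{-1}\|\approx\|F\|_{p,I}\le\inf_IM_pF.
\]
Lemma \ref{Iter} with $t=p+\epsilon$ and $q=p+2\epsilon$, followed by (a) and \eqref{RH}, now gives
\[
\|u_{I_0}\|_{L^{p+\epsilon}}\lesssim\|M_pF\|_{L^{p+\epsilon}}\lesssim\|F\|_{L^{p+\epsilon}}\lesssim|I_0|^{\frac1{p+\epsilon}}.
\]
As $I_0$ was arbitrary, $\alpha_{p+\epsilon}(B)\lesssim1$.

Finally, replace $(W,p,B)$ by $(W^{1-p'},p',B^*)$. This turns $\alpha_q(B)$ into $\beta_q(B)$. By \eqref{Swap} and taking adjoints, it interchanges the two inequalities in \eqref{RH}, and $\|B^*\|_{W^{1-p'},p'}\approx\|B\|_{W,p}$. The remaining equivalences therefore follow from those just proved.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecMain}

\subsection{Preliminaries}
Let $T$ be the $j^{\text{th}}$ Riesz transform, with kernel $K(x)=c_dx_j|x|^{-d-1}$ where $c_d>0$. For a cube $I$, define
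\[
T_I\vec h=\chi_I\,T(\chi_{3I}\vec h).
\]
We will need one unweighted fact about these operators.

\begin{lemma}\label{Step}
If $I$ is a cube and $\vec h\in L^1(3I;\mathbb C^{2n})$, then there is a family $\J$, thin in $I$, such that a.e.
\[
\Big|T_I\vec h-\sum_{J\in\J}T_J\vec h\Big|\lesssim m_{3I}|\vec h|.
\]
\end{lemma}

\begin{proof}
We may assume that $\vec h$ vanishes off $3I$ and that $m_{3I}|\vec h|=1$. By (a), there is a constant $\lambda=\lambda(d,n)$ for which
\[
\Omega=\{x\in I:|T\vec h(x)|+M\vec h(x)>\lambda\}
\]
has measure at most $2^{-d-2}|I|$. Let $\J$ be the family in \eqref{CZ} for $\varphi=\chi_\Omega$ and $a=2^{-d-2}$. Then $|J\cap\Omega|\le\frac12|J|$ for each $J\in\J$, and almost every point of $I\setminus\bigcup\J$ lies outside $\Omega$. At such a point the left hand side is $|T\vec h|\le\lambda$.

On a cube $J\in\J$, the left hand side is $|\vec v|$, where
\[
\vec v(x)=T\vec h(x)-T(\chi_{3J}\vec h)(x)=\int_{\Rd\setminus3J}K(x-y)\vec h(y)\,dy.
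\]
Since $J$ contains a point where $M\vec h\le\lambda$, we have $m_{3^kJ}|\vec h|\le\lambda$ for all $k\ge1$. In particular, by (a), $|T(\chi_{3J}\vec h)|\lesssim\lambda$ outside a set of measure at most $\frac14|J|$. Also $|T\vec h|\le\lambda$ on at least half of $J$, so $|\vec v(z)|\lesssim\lambda$ for some $z\in J$. For any $x\in J$, the bound $|\nabla K(y)|\lesssim|y|^{-d-1}$ gives
\[
|\vec v(x)-\vec v(z)|\lesssim\sum_{k\ge1}3^{-k}\,m_{3^{k+1}J}|\vec h|\lesssim\lambda,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of sufficiency}\label{SubSuff}
Let $B\in\BMOW$. By Theorem \ref{JN} and homogeneity, we may assume that $\|B\|_{W,p}\le1$. Let $\vec f$ be bounded with compact support, and for each cube $I$ set
\[
u_I=\Wp\big(T_I(B\vec f)-B\,T_I\vec f\big).
\]
Fix $I$, and write $V=V_{3I}$ and $A=B-m_{3I}B$. Each $T_J$ commutes with constant matrices, so for every $J\in\D(I)$,
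\[
u_J=(\Wp V^{-1})\,T_J(VA\vec f)-(\Wp AV^{-1})\,T_J(V\vec f).
\]
Let $\J(I)$ be the family that Lemma \ref{Step} provides for $\vec h=(VA\vec f,V\vec f)$. Then a.e. on $I$,
\begin{equation}\label{OneStep}
\Big|u_I-\sum_{J\in\J(I)}u_J\Big|\lesssim\big(\|\Wp V^{-1}\|+\|\Wp AV^{-1}\|\big)\,m_{3I}|\vec h|,
\end{equation}
while on $3I$,
\begin{equation}\label{hBound}
|\vec h|\le\big(\|VA\Wm\|+\|V\Wm\|\big)\,|\Wp\vec f|.
\end{equation}

By \eqref{RH} and the bound $\alpha_{p+\epsilon}(B)\lesssim1$ from Theorem \ref{JN}, the sum in parentheses in \eqref{OneStep} has bounded $L^{p+\epsilon}$ average over $3I$, and hence over $I$. Likewise, by \eqref{RH}, \eqref{Swap}, and $\beta_{p'+\epsilon}(B)\lesssim1$, the sum in parentheses in \eqref{hBound} has bounded $L^{p'+\epsilon}$ average over $3I$. Let $s=(p'+\epsilon)'$, so that $s<p$. H\"older's inequality gives
\[
\Big\|u_I-\sum_{J\in\J(I)}u_J\Big\|_{p+\epsilon,I}\lesssim m_{3I}|\vec h|\lesssim\|\Wp\vec f\|_{s,3I}\le\inf_IM_s(\Wp\vec f).
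\]
By Lemma \ref{Iter} with $t=p$ and $q=p+\epsilon$, and by (a), every cube $I_0$ satisfies
\[
\|u_{I_0}\|_{L^p}\lesssim\|M_s(\Wp\vec f)\|_{L^p}\lesssim\|\vec f\|_{L^p(W)}.
\]
If $I_0$ contains the support of $\vec f$, then $u_{I_0}=\chi_{I_0}\Wp[T,B]\vec f$. Letting $I_0$ increase to $\Rd$ proves sufficiency, together with the upper bound in Theorem \ref{Main}. \hfill$\square$

\subsection{Proof of necessity}\label{SubNec}
Suppose that $N=\|[T,B]\|_{L^p(W)\to L^p(W)}$ is finite. Fix a cube $I$, and let $I'\subset5I$ be its translate by twice its side length in the positive $x_j$ direction. Then
\begin{equation}\label{Pos}
K(x-y)\gtrsim|I|^{-1}\qquad\text{for }x\in I',\ y\in I.
\end{equation}
Let $\vec e_k,\vec e_l$ be standard basis vectors of $\Cn$. For measurable $E\subset I$ and $E'\subset I'$, put $\vec f=\chi_EV_I^{-1}\vec e_l$ and $\vec g=\chi_{E'}V_I\vec e_k$. By \eqref{Red},
\[
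\|\Wp\vec f\|_{L^p}\lesssim|I|^{\frac1p},\qquad \|\Wm\vec g\|_{L^{p'}}\lesssim|I|^{\frac1{p'}}\|V_{5I}'V_I\|\lesssim|I|^{\frac1{p'}}.
\]
The last step holds because $\|V_IV_{5I}'\|\lesssim\|V_{5I}V_{5I}'\|\lesssim1$, again by \eqref{Red}. Thus the entry $b=\ip{V_IBV_I^{-1}\vec e_l}{\vec e_k}$ satisfies
\begin{equation}\label{Test}
\left|\int_{E'}\int_EK(x-y)\big(b(y)-b(x)\big)\,dy\,dx\right|=\left|\int\ip{[T,B]\vec f}{\vec g}\right|\lesssim N|I|.
\end{equation}
Since $K$ is real, the same bound holds for the real and imaginary parts of $b$. From now on let $b$ denote either of these.

Let $\mu$ be a median of $b$ on $I'$, and choose
\[
E=\{y\in I:b(y)>\mu\},\qquad E'=\{x\in I':b(x)\le\mu\}.
\]
Then $|E'|\ge\frac12|I|$, and $b(y)-b(x)\ge b(y)-\mu>0$ for $y\in E$ and $x\in E'$. Hence \eqref{Pos} and \eqref{Test} give $m_I(b-\mu)_+\lesssim N$. The same argument applies to $-b$ and $-\mu$, so
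\[
m_I|b-m_Ib|\le2\,m_I|b-\mu|\lesssim N.
\]
Summing over the real and imaginary parts of all entries and taking the supremum over $I$, we get $\|B\|_{W,p}\lesssim N$. Theorem \ref{JN} now shows that $B\in\BMOW$. \hfill$\square$

\section{Other operators and two weights}

We close with three remarks on the scope of the argument. First, Lemma \ref{Step} uses only the weak type $(1,1)$ bound for $T$ and the smoothness of its kernel. Sufficiency therefore holds for every Calder\'on-Zygmund operator with a standard scalar kernel, with $3^{-k}$ replaced by $3^{-k\gamma}$ if $\gamma$ is the H\"older exponent of the kernel.

Second, taking $u_I=\Wp T_I\vec f$ and $\vec h=(V_{3I}\vec f,0)$ in Section \ref{SubSuff} proves that $T$ itself is bounded on $L^p(W)$. So this theorem of \cite{NT,V,G}, which is an input in \cite{IPT}, is a by-product here.

Third, let $U$ be another matrix A${}_p$ weight, with reducing operators $U_I$, and replace $\|B\|_{W,p}$ by $\sup_I\|V_I(B-m_IB)U_I^{-1}\|_{1,I}$. The proofs go through if every factor to the right of $B$ is formed from $U$. That is, we use $U_I^{-1}$ and $U_{I_0}^{-1}$ in the definitions of $b$ and $u_I$ in Section \ref{SubJN}, take $\vec h=(V_{3I}A\vec f,U_{3I}\vec f)$ in Section \ref{SubSuff}, and take $\vec f=\chi_EU_I^{-1}\vec e_l$ in Section \ref{SubNec}. This recovers the characterization in \cite{I1,IPT} of the boundedness of $[T,B]:L^p(U)\to L^p(W)$ for the Riesz transforms.

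\end{document}
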